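\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{df}{Definition}
\newcommand{\parc}{\mathbin{\bindnasrepma}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\full}{\mathrm{full}}

\title{A Direct Proof of Full Completeness\\ for Multiplicative Linear Logic with MIX}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abramsky and Jagadeesan that the
uniform history-free winning strategies for a multiplicative sequent
correspond bijectively to its cut-free proof nets with MIX. The argument takes
place in the given sequent. A shortest cycle in an incorrect proof structure
tells Opponent how to beat the copy-cat strategy; conversely, any play lost by
that strategy, finite or infinite, exhibits a cycle. We need no rewriting of
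sequents, no composition of strategies and no sequentialization theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

We give a new proof of the Full Completeness Theorem of Abramsky and
Jagadeesan~\cite{AJ94} for MLL+MIX, the multiplicative fragment of Linear
Logic~\cite{Gir87} extended with the MIX rule. Our aim is to connect winning
strategies with acyclic proof structures using only the rules of the games.

\subsection{Overview of Results}

\begin{theorem}[Abramsky and Jagadeesan]\label{main}
The denotation of a proof net of MLL+MIX with conclusion $\Gamma$ is a uniform
history-free winning strategy for $\Gamma$. Each uniform history-free winning
strategy for $\Gamma$ is denoted by exactly one cut-free proof net.
\end{theorem}

The original proof reads axiom links off the strategy, and then has to show
that they satisfy the correctness criterion. It renames atoms to make the
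sequent binary. It then applies two rewriting lemmas repeatedly, each replacing
one sequent by two, until all formulas are literals or tensors of two literals.
On these sequents a cycle gives Opponent a win. The strategy is carried through
the rewriting by composition. So this route also depends on the construction of
a $\star$-autonomous category of games, and on the proofs that composition
preserves winning, history-freeness and uniformity. The same construction,
applied to a sequentialization of the net, gives the first half of the theorem.

We keep the extraction of the links and the final play, and dispense with the
rest. The key observation is that Opponent can play around a cycle in
\emph{any} sequent, provided that none of the tensors at which the cycle turns
lies inside another. A shortest cycle has this property, because a nested pair
of tensors offers a short cut. For the first half of the theorem, we follow the
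tensors which obstruct Player in a lost play until one of them repeats. No
result from the literature is assumed in either half.

Section~\ref{nets} contains the one lemma that we need about proof nets.
Section~\ref{games} recalls the model, and Section~\ref{fc} proves the theorem.
Section~\ref{related} discusses earlier work.

\section{MLL+MIX}\label{nets}

\subsection{Proof nets}

Formulas are generated from literals $\alpha,\alpha^\perp$ by $\otimes$ and
$\parc$. We read a sequent $\Gamma$ as the par of its formulas, and so as a
single binary tree. Its \emph{nodes} are the occurrences of subformulas, and its
\emph{leaves} are the occurrences of literals. The two immediate subformulas of
a tensor or par are its \emph{sides}. Any two nodes are nested or disjoint.

A \emph{proof structure} $(\Gamma,\phi)$ is given by an involution $\phi$ on the
leaves which sends each leaf to one carrying the dual literal. The pairs
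$\{x,\phi x\}$ are its \emph{links}. A \emph{switching graph} is obtained from
the tree by adding the links as edges and deleting, at each par, the edge to one
of its sides. The structure is a (cut-free) \emph{proof net} if all its switching
graphs are acyclic~\cite{DR89,FR94}. Reading commas as pars does not affect this
condition: the outermost of these new pars on a cycle would need the edges to
both of its sides.

As in~\cite{AJ94}, the definition concerns cut-free nets. Cuts are dealt with in
Section~\ref{cuts}.

\subsection{Circuits}

\begin{df}
A \emph{step} is a triple $(y,T,x)$, where $T$ is a tensor node and $y,x$ are
leaves on opposite sides of $T$. A \emph{circuit} is a cyclic sequence of
$n\geq1$ steps $(y_i,T_i,x_i)$, indexed modulo $n$, in which the $T_i$ are
distinct and $\phi x_i=y_{i+1}$. It is \emph{flat} if the $T_i$ are pairwise
disjoint.
\end{df}

A circuit read backwards, with the $x$'s and $y$'s exchanged, is again a circuit.

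\begin{lemma}\label{flat}
The following are equivalent for a proof structure:
\begin{enumerate}
\item it is not a proof net;
\item it has a circuit;
\item it has a flat circuit.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. A simple cycle in a switching graph consists of links
alternating with pairwise disjoint paths in the tree. Let the $i$th path run from
the leaf $y_i$ to the leaf $x_i$, and let $T_i$ be the least node containing
both. The path uses the edges to both sides of $T_i$, so $T_i$ is a tensor. The
$T_i$ are distinct because the paths are disjoint.

$(2)\Rightarrow(3)$. Take a shortest circuit, and suppose that $T_j$ lies within
one side of $T_i$. Reversing the circuit if necessary, we may assume that this is
the side of $x_i$. Then $(y_i,T_i,x_j)$ is a step. Putting it in place of the
steps $i,i+1,\dots,j$ gives a shorter circuit, a contradiction.

$(3)\Rightarrow(1)$. The tree paths from $y_i$ to $x_i$ lie in disjoint
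subtrees, and none uses the edges to both sides of a par. So some switching graph
contains them all. Together with the links $\{x_i,y_{i+1}\}$ they form a cycle.
\end{proof}

\noindent\textbf{Example.} In
$\alpha\otimes((\beta\otimes\gamma)\parc\delta),\
\delta^\perp\otimes\beta^\perp,\ \gamma^\perp\otimes\alpha^\perp$
there is a circuit
$(\alpha,\delta)(\delta^\perp,\beta^\perp)(\beta,\gamma)(\gamma^\perp,\alpha^\perp)$,
where we show only the leaves of each step. Its third tensor lies inside its
first, and the short cut gives the flat circuit
$(\alpha,\gamma)(\gamma^\perp,\alpha^\perp)$.

\section{The Game Semantics}\label{games}

This section restates the definitions of~\cite{AJ94}.

\subsection{Games and strategies}

A \emph{game} $A=(M_A,\lambda_A,P_A,W_A)$ has a set $M_A$ of moves, each assigned
by $\lambda_A$ to Player or to Opponent. Its \emph{positions} form a non-empty
prefix-closed set $P_A$ of finite sequences of moves in which the players
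alternate; either player may begin. Among the infinite sequences whose finite
prefixes are all positions, those in $W_A$ are won by Player and the others by
Opponent. A move $m$ is \emph{legal} after $s$ if $sm\in P_A$.

A \emph{strategy} is a non-empty prefix-closed set $\sigma$ of positions, none
begun by Player, which contains every legal extension of its even-length members
by a move of Opponent, and at most one reply to each of its odd-length members.
It is \emph{winning} if every odd-length member has a reply, and Player wins
every infinite sequence whose finite prefixes are all in $\sigma$. This is the
same as beating all counter-strategies, since Opponent can choose to follow any
one play.

\subsection{The game of a sequent}

The game $A^\perp$ is $A$ with the players exchanged, both as owners of moves and
as winners of infinite plays. A position of $A\otimes B$ is an alternating
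interleaving of positions of $A$ and $B$ in which only Opponent changes
component. Player wins an infinite play if he wins each of its infinite
components. Finally, $A\parc B=(A^\perp\otimes B^\perp)^\perp$.

An \emph{instance} $\vec A$ assigns a game to each atom of $\Gamma$, and so
determines a game $\Gamma(\vec A)$. Write $A_x$ for the game assigned to the atom
of the leaf $x$. The moves of $\Gamma(\vec A)$ are the pairs $(x,a)$ with
$a\in M_{A_x}$, the owner of $a$ being reversed when the literal at $x$ is
negative. Write $s\res X$ for the subsequence of moves of $s$ made in the node
$X$; for a leaf $x$ we regard it as a sequence over $M_{A_x}$. Unfolding the
definitions, $s$ is a position exactly when:
\begin{description}
\item[(p1)] $s\res x\in P_{A_x}$ for each leaf $x$;
\item[(p2)] the players alternate in $s\res X$ for each node $X$;
\item[(p3)] whenever consecutive moves of $s\res X$ are on different sides of
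$X$, the later one is Opponent's if $X$ is a tensor, and Player's if $X$ is a
par.
\end{description}
The rule for infinite plays becomes:
\begin{description}
\item[(w)] Let $s\res X$ be infinite. If $X$ is a tensor, Opponent wins $s\res X$
if and only if he wins an infinite restriction to one of the sides. If $X$ is a
par, the same is true of Player.
\end{description}

\subsection{Uniform history-free strategies}

A partial function $f$ from Opponent's moves to Player's moves \emph{induces} the
strategy which answers $m$ by $f(m)$ when this is defined and legal, and
otherwise has no reply. Such strategies are called \emph{history-free}.

An \emph{embedding} of games is an injection on moves which preserves owners,
positions and the winners of infinite plays. A tuple of embeddings
$e:\vec A\to\vec B$ acts on the moves of $\Gamma(\vec A)$ by $e(x,a)=(x,ea)$. A
\emph{uniform history-free strategy} for $\Gamma$ is a family $\sigma$ of
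strategies in the games $\Gamma(\vec A)$, induced by partial functions
$f_{\vec A}$ such that $f_{\vec B}\circ e=e\circ f_{\vec A}$ for all such $e$. It
is \emph{winning} if all its members are.

A proof structure $(\Gamma,\phi)$ \emph{denotes} the copy-cat family
$\sigma^\phi$ induced by
\[ (x,a)\longmapsto(\phi x,a). \]
This is the family $\sigma_{(\Gamma,\phi)}$ of~\cite[\S4.2]{AJ94}. It is what one
obtains by interpreting a cut-free derivation with links $\phi$: an axiom copies
between its two literals, Tensor and Mix take the union of two functions, and Par
and Exchange only rename moves. The family $\sigma^\phi$ is history-free by
construction, and uniform because $x$ and $\phi x$ have the same atom.

\section{Full Completeness}\label{fc}

There are three things to prove.
\begin{itemize}
\item A uniform history-free winning strategy has the form $\sigma^\phi$.
\item If there is a flat circuit, then $\sigma^\phi$ loses a play.
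\item If $\sigma^\phi$ loses a play, then there is a circuit.
\end{itemize}

\subsection{Winning strategies are copy-cats}

This step follows~\cite[\S4.1]{AJ94}.

\begin{proposition}\label{links}
If $\sigma$ is a uniform history-free winning strategy for $\Gamma$, then
$\sigma=\sigma^\phi$ for exactly one proof structure $(\Gamma,\phi)$.
\end{proposition}

\begin{proof}
Fix a leaf $x$. Let $\vec B$ assign to its atom the game with one move $b$ and
positions $\epsilon,b$, where $(x,b)$ belongs to Opponent; the other atoms get
the game with no moves. Player must answer $(x,b)$, and his only moves are the
$(y,b)$ where $y$ carries the literal dual to that of $x$. Define $\phi x$ to be
the leaf at which he answers. No other choice could give $\sigma=\sigma^\phi$.

Let $(x,a)$ be a move of Opponent in any instance $\vec A$. Form $\vec A^\full$
by admitting all alternating sequences as positions, leaving the other data
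unchanged. There are embeddings
\[ \vec B\longrightarrow\vec A^\full\longleftarrow\vec A, \]
the first sending $b$ to $a$ and the second the identity on moves. By uniformity,
$f_{\vec A}(x,a)=f_{\vec A^\full}(x,a)=(\phi x,a)$.

To see that $\phi$ is an involution, add to the one-move game a move $c$ of the
other player and the position $bc$. Opponent can continue the play
$(x,b)(\phi x,b)$ with $(\phi x,c)$, so the reply $(\phi\phi x,c)$ must be legal.
Hence $b$ has been played at $\phi\phi x$, which is therefore $x$ or $\phi x$.
Since $\phi$ has no fixed point, it is $x$.
\end{proof}

\subsection{Flat circuits yield lost plays}

\begin{proposition}\label{attack}
If $(\Gamma,\phi)$ has a flat circuit, then $\sigma^\phi$ is not winning.
\end{proposition}

\begin{proof}
Assign to every atom the game with one move $o$ for Opponent, one move $p$ for
Player, and positions $\epsilon,o,p$. Each player then has just one move at each
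leaf. Given a flat circuit $(y_i,T_i,x_i)_{1\leq i\leq n}$, consider the sequence
\[ s\;=\;x_1\,y_2\;x_2\,y_3\;\cdots\;x_n\,y_1, \]
where $x_i$ stands for Opponent's move at $x_i$, and $y_i$ for Player's move at
$y_i$. By flatness, the only moves of $s$ in $T_i$ are $x_i$ and $y_i$.

Suppose that $\sigma^\phi$ is winning. We show by induction that it contains
every prefix of $s$. The opening move $x_1$ is legal. After $x_i$ Player has a
reply, and it can only be the copy $y_{i+1}$. After $y_i$, for $2\leq i\leq n$,
the move $x_i$ is legal, as we see by checking the nodes which contain it:
\begin{itemize}
\item in a node strictly inside $T_i$, it is the first move;
\item in $T_i$, it follows Player's move $y_i$, and Opponent may change sides;
\item in a node strictly containing $T_i$, it follows $y_i$ on the same side.
\end{itemize}
So $s$ is a position. But $s\res T_1=x_1y_1$, in which Player changes sides in a
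tensor. This contradicts (p3).
\end{proof}

\subsection{Lost plays yield circuits}

\begin{proposition}\label{defence}
If $\sigma^\phi$ is not winning, then $(\Gamma,\phi)$ has a circuit.
\end{proposition}

\begin{proof}
Fix an instance and a play $s$ which follows $\sigma^\phi$ and is lost. Either
$s$ is infinite and won by Opponent, or it ends with a move of Opponent whose copy
is illegal. Say that a player \emph{holds} the node $X$ if $s\res X$ is infinite
and he wins it, or is finite and ends with one of his moves. Each node in which a
move has been made is held by exactly one player, and Opponent holds the root. If
Opponent holds a tensor or par $X$, then:
\begin{description}
\item[(a)] \emph{He holds a side of $X$.} If $s\res X$ is finite, take the side
of its last move. Otherwise some side is infinite, and for either connective (w)
gives an infinite side won by Opponent. Fix the side so chosen and call it
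\emph{active}.
\item[(b)] \emph{If $X$ is a par, Player holds neither side.} For an infinite
side this is (w). If a finite side ended with a move of Player, that move would
be followed in $s\res X$ by a move of Opponent on the other side, against (p3).
\end{description}
Say that a tensor held by Opponent \emph{blocks} the leaves on its inactive side,
and that a leaf is \emph{free} if no tensor blocks it. Descending from the root
and using (a) and (b), we obtain:
\begin{equation}\tag{$*$}
\text{Player holds no node on the path from the root to a free leaf.}
\end{equation}

\emph{Claim: if $x$ is a free leaf held by Opponent, then $\phi x$ is blocked.}
Suppose that $\phi x$ is free too. Then $s\res x\neq s\res\phi x$, for otherwise
Player would hold $\phi x$ by duality, against $(*)$. But Player has copied every
move of Opponent except a final one. So $s$ is finite, its last move is $(z,a)$
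with $z\in\{x,\phi x\}$, and $s\res z=(s\res\phi z)\,a$. Now append the copy
$(\phi z,a)$. This preserves (p1) by the last equation, and (p2) by $(*)$. It
also preserves (p3): a tensor which contains $\phi z$ and in which a move has been
made is held by Opponent, so the free leaf $\phi z$ is on the side of its last
move. Thus the copy is legal, contrary to the choice of $s$. The Claim follows.

For a node $X$ held by Opponent, let $\ell(X)$ be the leaf reached from $X$ by
following active sides; Opponent holds it. Start with the free leaf
$x_0=\ell(\Gamma)$. Given a free leaf $x_{i-1}$ held by Opponent, the Claim lets
us put
\[ y_i=\phi x_{i-1},\qquad
   T_i=\text{the outermost tensor blocking }y_i,\qquad
   x_i=\ell(T_i). \]
Then $(y_i,T_i,x_i)$ is a step. Moreover $x_i$ is free: from $T_i$ onwards its
path follows active sides, and a larger tensor blocking it would block $y_i$ as
well. Continue until a tensor first repeats, say $T_j=T_i$ with $i<j$. Then
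$x_j=x_i$, and the steps $i+1,\dots,j$ form a circuit.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{flat} and Propositions~\ref{attack} and~\ref{defence}, the uniform
history-free strategy $\sigma^\phi$ is winning if and only if $(\Gamma,\phi)$ is
a proof net. By Proposition~\ref{links}, each uniform history-free winning
strategy is $\sigma^\phi$ for exactly one $\phi$.
\end{proof}

\subsection{An aside: Cuts}\label{cuts}

The first half of the theorem also covers nets with cuts. Such a net is a proof
net on $\Gamma,C_1\otimes C_1^\perp,\dots,C_k\otimes C_k^\perp$ in which the last
$k$ formulas are marked as cuts. Its denotation is given by the execution
formula~\cite[\S3.4.1]{AJ94}: a move is passed alternately along links and between
corresponding leaves of $C_i$ and $C_i^\perp$, until it returns to $\Gamma$. The
result is $\sigma^\psi$, where $\psi$ pairs the ends of these paths. So we need
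only the familiar fact that $(\Gamma,\psi)$ is a proof net. The following two
reductions leave $\psi$ unchanged and eventually remove all cuts, and
Lemma~\ref{flat} shows that they preserve proof nets.
\begin{itemize}
\item Replace a cut between $A\otimes B$ and $A^\perp\parc B^\perp$ by the cuts
$A\otimes A^\perp$ and $B\otimes B^\perp$. A circuit using at most one new cut
gives a circuit of the old net, with the old cut in its place. If a circuit uses
them at steps $i$ and $j$ respectively, orient it so that $y_i$ is in $A$. Then
$y_i$ and $x_j$ are on opposite sides of $A\otimes B$ or of the old cut. Replacing
the steps $i,\dots,j$ by this one step gives a circuit of the old net.
\item Given a cut between leaves $u$ and $v$, we have $\phi u\neq v$, since there
is no one-step circuit. Delete the cut and link $\phi u$ to $\phi v$. A flat
circuit uses the new link at most once. Inserting the deleted cut wherever it does
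so gives a circuit of the old net.
\end{itemize}

\section{Related Work}\label{related}

\subsection{Proofs of full completeness}

The theorem and the model are due to Abramsky and Jagadeesan~\cite{AJ94}, who
built on the games of Blass~\cite{Bla92}. Proposition~\ref{links} and its proof
are theirs, and the play in Proposition~\ref{attack} is the one which they use for
simple sequents~\cite[\S4.4]{AJ94}. What we add is that flatness suffices for this
play in an arbitrary sequent, together with the direct converse,
Proposition~\ref{defence}. Their construction of a $\star$-autonomous category of
games is of independent interest; we neither use it nor reprove it.

Reduction to sequents of a special shape has remained a standard method in other
models. Schalk and Steele~\cite{SS15} pass through pars of tensors of literals in
their treatment of double glueing, as do Devarajan, Hughes, Plotkin and
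Pratt~\cite{DHPP26} for Chu spaces.

\subsection{Correctness criteria}

The idea of stating correctness in terms of pairs of leaves which meet at a tensor
is Retor\'e's~\cite{Ret03}. His criterion asks that every elementary cycle
alternating between such pairs and links have a chord. Ehrhard~\cite{Ehr14} gives
a closely related criterion in the language of coherence spaces. Lemma~\ref{flat}
should be regarded as a variant of these results. Flatness is weaker than the
absence of chords, since two tensors of a flat circuit may themselves meet at a
tensor. It is all that Opponent needs, and one kind of short cut achieves it.

\subsection{Cycles and deadlock}

Asperti~\cite{Asp95} characterized the proof nets of MLL+MIX by the absence of
deadlock in a token game on the proof structure. The reading of cycles as
deadlocks also appears in the concurrent games of Abramsky and
Melli\`es~\cite{AM99}. Proposition~\ref{defence} is in this tradition: its last
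paragraph is the usual search for a cycle of waiting processes. The notion of
holding a node allows that search to be run on the plays of an arbitrary instance,
and lets one argument cover both illegal replies and lost infinite plays.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{DHPP26}

\bibitem[AJ94]{AJ94}
S.~Abramsky and R.~Jagadeesan.
Games and full completeness for multiplicative linear logic.
\emph{Journal of Symbolic Logic}, 59(2):543--574, 1994.
Section numbers refer to arXiv:1311.6057.

\bibitem[AM99]{AM99}
S.~Abramsky and P.-A.~Melli\`es.
Concurrent games and full completeness.
In \emph{Proceedings of LICS}, 1999.

\bibitem[Asp95]{Asp95}
A.~Asperti.
Causal dependencies in multiplicative linear logic with MIX.
\emph{Mathematical Structures in Computer Science}, 5(3):351--380, 1995.

\bibitem[Bla92]{Bla92}
A.~Blass.
A game semantics for linear logic.
\emph{Annals of Pure and Applied Logic}, 56:183--220, 1992.

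\bibitem[DHPP26]{DHPP26}
H.~Devarajan, D.~J.~D.~Hughes, G.~Plotkin and V.~Pratt.
Observational full completeness for multiplicative linear logic in Chu spaces.
arXiv:2612.05047, 2026.

\bibitem[DR89]{DR89}
V.~Danos and L.~Regnier.
The structure of multiplicatives.
\emph{Archive for Mathematical Logic}, 28:181--203, 1989.

\bibitem[Ehr14]{Ehr14}
T.~Ehrhard.
A new correctness criterion for MLL proof nets.
In \emph{Proceedings of CSL--LICS}, pages 38:1--38:10, 2014.

\bibitem[FR94]{FR94}
A.~Fleury and C.~Retor\'e.
The mix rule.
\emph{Mathematical Structures in Computer Science}, 4(2):273--285, 1994.

\bibitem[Gir87]{Gir87}
J.-Y.~Girard.
Linear logic.
\emph{Theoretical Computer Science}, 50:1--102, 1987.

\bibitem[Ret03]{Ret03}
C.~Retor\'e.
Handsome proof-nets: perfect matchings and cographs.
\emph{Theoretical Computer Science}, 294(3):473--488, 2003.

\bibitem[SS15]{SS15}
A.~Schalk and H.~P.~Steele.
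Constructing fully complete models of multiplicative linear logic.
\emph{Logical Methods in Computer Science}, 11(3:6), 2015.

\end{thebibliography}
\end{document}
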